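# Higher gauge groups are Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wockel classified principal 2-bundles by non-abelian Čech cohomology. He also gave their gauge 2-groups a Lie structure, assuming a compact base, a locally exponential structure 2-group and a principal action. We construct a Lie structure on the full gauge 2-group without these three hypotheses. The construction works for all strict Lie ∞-groups modelled on locally convex spaces, and it is new even for ordinary principal bundles. We also show that principal bundles for any smooth ∞-group are classified up to isomorphism by homotopy classes of maps. As a by-product, $C^\infty(M,N)$ is a manifold for compact $M$ and every locally convex manifold $N$, with no local addition required.

## 1. Introduction

Manifolds are Hausdorff and modelled on locally convex spaces, which need not be complete. Smoothness is meant in Bastiani's sense, as in [W2]. The base $M$ is finite-dimensional, second countable and without boundary.

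### 1.1 Previous results

**Gauge groups.** The theorem of [W2, §3] gives a Lie structure on the 2-group of strict automorphisms of a principal 2-bundle, under the three hypotheses above. For finite-dimensional simplicial Lie groups, Borsten et al. [B+] describe the simplicial automorphism group of a principal bundle. They define its Lie algebra formally and list its analytic integration as open.

Even for ordinary principal bundles, the known theorems need a locally exponential structure group or the more general "property SUB" ([W1, Thm. 1.11], [NeW, Thm. A.1], and [Sc] for non-compact bases). Whether SUB always holds is left open in [W1].

**Mapping spaces.** The general construction of a manifold structure on $C^\infty(M,N)$ assumes a local addition on $N$ [AGS]. Roberts and Vozzo [RV] treat cocycle spaces and mapping stacks with values in finite-dimensional Lie groupoids.

**Classification.** Wockel [W2, §2] classifies principal 2-bundles by the smooth Čech cohomology $\check H(M,\mathcal G)$. He suggests that this set, like its continuous analogue [BS], should consist of homotopy classes of maps. This is known for locally convex Lie groups [MW], and for finite-dimensional *smoothly separable* Lie 2-groups [NiW, Thm. 4.6]. For general smooth ∞-groups, homotopy classes are known to classify bundles up to *concordance* ([BBP], [SS, Thm. 4.1.12]).

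### 1.2 New results

A *strict Lie ∞-group* is a simplicial Lie group $G$ whose horn maps are submersions (§2.2). Examples are:

* all Lie groups;
* all Lie 2-groups in the sense of [W2], that is, nerves of smooth crossed modules;
* all simplicial objects in locally exponential Lie groups, for instance Banach–Lie groups.

Let $\mathbf BG$ be the ∞-stack on finite-dimensional manifolds associated with $X\mapsto\overline W C^\infty(X,G)$. A *principal $G$-bundle* on $M$ is a point $P\in\mathbf BG(M)$ [NSS]. Its *gauge stack* is the group stack $X\mapsto\Omega_P\mathbf BG(X\times M)$. Let $BG$ be the fat realisation of the simplicial space $\overline WG$.

In §2.3 we define good closed covers, cocycles $z$ on them, and an explicit simplicial group $\operatorname{Gau}(z)$.

**Theorem A.** *Let $G$ be a strict Lie ∞-group and $P$ a principal $G$-bundle on $M$. On any good closed cover, $P$ is represented by a cocycle $z$. For every such $z$ the following hold.*

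1. *$\operatorname{Gau}(z)$ is a strict Lie ∞-group. Its Lie algebra consists of the compactly supported infinitesimal gauge transformations. If $G$ is a Lie group or a Lie 2-group, so is $\operatorname{Gau}(z)$.*
2. *If all $G_p$ are locally exponential, so are all $\operatorname{Gau}(z)_n$. If $M$ is compact, the same holds for regularity in Milnor's sense.*
3. *The simplicial group $\operatorname{Gau}(z)$ is a model of the ∞-group $\Omega_P\mathbf BG(M)$ of all automorphisms of $P$. If $M$ is compact, $\operatorname{Gau}(z)$ presents the gauge stack of $P$.*
4. *If $M$ is compact, there are equivalences of stacks and of homotopy types*
$$\mathbf{Map}(M,\mathbf BG)\simeq\coprod_{[z]\in[M,BG]}\mathbf B\operatorname{Gau}(z),\qquad B\operatorname{Gau}(z)\simeq\operatorname{Map}_P(M,BG),$$
*where $\operatorname{Map}_P$ is the component classifying $P$.*

For an ∞-stack $F$ write $\int F=|F(\mathbb A^\bullet)|$ for its shape, where $\mathbb A^p=\{x\in\mathbb R^{p+1}:\sum x_i=1\}$.

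**Theorem B.** *For every sheaf of ∞-groups $\mathcal G$ on finite-dimensional manifolds, concordant principal $\mathcal G$-bundles are isomorphic, and*
$$\pi_0\mathbf B\mathcal G(M)\cong[M,\textstyle\int\mathbf B\mathcal G].$$
*For a strict Lie ∞-group $G$, smooth and continuous principal bundles are both classified up to isomorphism by $[M,BG]$. In particular, for every smooth crossed module,*
$$\check H(M,G)\cong\check H_{\rm top}(M,G)\cong[M,BG].$$

Theorem A covers, for example, the crossed module given by the Virasoro extension of $\operatorname{Diff}^+(S^1)$, which is not locally exponential. Theorem B covers a dense winding $\mathbb R\to\mathbb T^2$, which is not smoothly separable.

The analytic core is the next theorem. Its terms are defined in §2.

**Theorem C.** *Let $G$ act smoothly on a submersive simplicial manifold $K$, and let $z$ be a $G$-valued cocycle. The set $\Gamma_z(K)$ of sections of the associated bundle is a manifold with smooth evaluation maps. The construction is functorial for equivariant smooth simplicial maps and preserves finite products. If $M$ is compact, $\Gamma_z(K)$ carries the $C^\infty$-topology, and a map into it is smooth if and only if it is a smooth family.*

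Taking $G$ trivial and $K$ constant gives the statement about $C^\infty(M,N)$. Taking $G$ constant in Theorem A shows that ordinary gauge groups are always Lie groups. Thus SUB is unnecessary, although we do not decide whether it always holds.

### 1.3 Comparison with Wockel's formulation

For a crossed module $H\to G_0$, the elements of $\operatorname{Gau}(z)_0$ are the coboundaries $(\gamma_i,\eta_{ij})$ from $z$ to itself. The crossed module of $\operatorname{Gau}(z)$ is $\prod_iC^\infty(C_i,H)\to\operatorname{Gau}(z)_0$. This is Wockel's gauge 2-group of the bundle $\mathcal P_z$, formed with compact sets $C_i$ in place of open sets.

One cannot use an arbitrary presentation of the bundle, for two reasons.

First, strict automorphisms are not Morita invariant. For $U(1)\to1$, the strict gauge 2-group of the product bundle has one object, whereas $\pi_0\Omega_P\mathbf BG(M)=H^2(M,\mathbb Z)$.

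Second, the theorem in [W2] needs a finiteness condition if it is read with the $C^\infty$-topology specified there. Cover a point by countably many copies of itself, and take the trivial cocycle for $\mathbb Z/2\to1$. All three hypotheses hold, but the strict automorphisms form the Cantor group $(\mathbb Z/2)^{\mathbb N}$.

Theorem A(3) shows that our presentation gives the invariant object.

## 2. Preliminaries

### 2.1 Analysis

Domains of smooth maps may have corners. We use the elementary properties of the compact-open $C^\infty$-topology [GN]: it is local on the source, composition with a smooth map is continuous, and smooth families are continuous. We also use three standard facts.

* **(F1)** Let $L\to C$ be a locally convex vector bundle over a compact manifold with corners. A map from a manifold $X$ to $\Gamma(C,L)$ is smooth if and only if its adjoint $X\times C\to L$ is smooth [AS, GN].
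* **(F2)** Let $f_i:U_i\to F_i$ be countably many smooth maps on open zero-neighbourhoods of locally convex spaces, with $f_i(0)=0$. Then $\bigoplus f_i:\bigoplus U_i\to\bigoplus F_i$ is smooth [Gl, Prop. 7.1]. Countable locally convex direct sums carry the box topology.
* **(F3)** Every open cover of an $m$-dimensional manifold with corners has a refinement consisting of $m+1$ families of pairwise disjoint open sets (Ostrand's theorem).

**Lemma 2.1.** *Let $C$ be a manifold with corners, $F$ a locally convex space, and $D\subset C\times F$ an open set containing $C\times0$. Let $a:D\to F$ be smooth with $a(x,0)=0$. Then*
$$(x,t,v)\mapsto\begin{cases}t^{-1}a(x,tv)&t\ne0,\\ d_2a(x,0)v&t=0\end{cases}$$
*is smooth on the open set where $(x,tv)\in D$.*

*Proof.* Only points with $t=0$ matter. Near such a point the map equals $\int_0^1d_2a(x,stv)v\,ds$, so it is smooth into the completion of $F$. It remains to see that its iterated derivatives lie in $F$. For $t\neq0$ this is clear. At $t=0$, differentiation under the integral sign gives an integrand that is a polynomial in $s$ with coefficients in $F$. ∎

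A smooth map $f:Y\to Y'$ is a *submersion* if near each point there is a smooth map $w$ to a locally convex space $F$ such that $(f,w)$ is a diffeomorphism onto an open subset of $Y'\times F$. We call $w$ a *complement* of $f$. The pullback of $f$ along any smooth map exists and is a submersion with the same complement.

### 2.2 Simplicial manifolds

Let $K$ be a simplicial manifold and $A$ a finite simplicial set. Then $\operatorname{Hom}(A,K)$ is a subspace of a finite product of the $K_p$. We say it *is a manifold* if this space has a manifold structure for which a map into it is smooth exactly when its components are. Such a structure is unique.

We call $K$ *submersive* if, for all $p\ge1$ and $0\le j\le p$, the space $\operatorname{Hom}(\Lambda^p_j,K)$ is a manifold and the horn map $K_p\to\operatorname{Hom}(\Lambda^p_j,K)$ is a submersion.

In a simplicial group, horns are filled by *Moore's filler*, a fixed word in faces, degeneracies and group operations [Ma, §17].

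This justifies the examples in §1.2. For the nerve of a smooth crossed module, the source and target maps $H\rtimes G_0\to G_0$ are submersions, and the higher horn maps are bijections with smooth inverses. If all $G_p$ are locally exponential, the horn group and the kernel of the horn map are equalisers of smooth homomorphisms. They are therefore closed subspaces in logarithmic charts, and Moore's filler identifies $G_p$ with their product.

An *expansion* is a finite composite of pushouts of horn inclusions. Their use below follows [He, BG]. Pulling back horn maps gives:

> **(E)** If $K$ is submersive, $A\subset B$ is an expansion and $\operatorname{Hom}(A,K)$ is a manifold, then $\operatorname{Hom}(B,K)$ is a manifold and restriction to $A$ is a submersion.

For a finite nonempty ordered set $S$, let $\Delta^S$ be the simplex on $S$. Put $K_S=\operatorname{Hom}(\Delta^S,K)$, and write $y|_T$ for the face of $y\in K_S$ on $T\subset S$.

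For $j\in S$, the simplex $\Delta^S$ is an expansion of its vertex $j$. One fills the horns
$$\Lambda^T_j\subset\Delta^T\qquad(j\in T\subset S,\ |T|\ge2)\tag{1}$$
in order of increasing $|T|$. Omitting the last step shows that horns are also expansions of a point.

**Lemma 2.2.** *For finite simplicial sets $A'\subset A$, the inclusion $(\Lambda^p_j\times A)\cup(\Delta^p\times A')\subset\Delta^p\times A$ is an expansion by horns of dimension at least $p$.*

*Proof.* This is standard, and we recall the argument. By attaching cells, reduce to $\partial\Delta^n\subset\Delta^n$. By reversing orders, assume $j<p$.

The missing nondegenerate simplices are the chains in $[p]\times[n]$ that project onto $[n]$ and whose first projection contains $[p]\setminus\{j\}$. In such a chain, let $(j+1,b)$ be the first element with first coordinate $j+1$. Call the chain *upper* if it contains $(j,b)$. Deleting $(j,b)$ pairs the upper chains bijectively with the other missing chains. Upper chains have dimension at least $p$.

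Attach the pairs in order of increasing dimension and, within a dimension, decreasing $b$. Consider a missing face of an upper chain, other than its partner. Either it is upper, or it arises by deleting $(j+1,b)$ and so has a larger value of $b$. In both cases it is already attached. Each step therefore fills a horn. ∎

Put $(K^A)_p=\operatorname{Hom}(\Delta^p\times A,K)$. A simplicial group $G$ acts on $G^A$ by conjugation.

**Lemma 2.3.** *Let $G$ be a strict Lie ∞-group. Then $G^{\Delta^n}$, $G^{\Lambda^n_k}$ and $N=\ker(G^{\Delta^n}\to G^{\Lambda^n_k})$ are submersive. There is a $G$-equivariant isomorphism of simplicial manifolds*
$$G^{\Delta^n}\cong G^{\Lambda^n_k}\times N\tag{2}$$
*over $G^{\Lambda^n_k}$.*

*Proof.* By Lemma 2.2, the product of an expansion with a finite simplicial set is an expansion. So if $A$ is a simplex or a horn, all the inclusions in
$$*\subset A\subset\Lambda^p_j\times A\subset\Delta^p\times A$$
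are expansions. By (E), $G^A$ is submersive.

If $B$ is $\Delta^p$ or $\Lambda^p_j$, then $\operatorname{Hom}(B,N)$ is a fibre of the submersion $\operatorname{Hom}(B\times\Delta^n,G)\to\operatorname{Hom}(B\times\Lambda^n_k,G)$, so it is a manifold. The horn map of $N$ is a pullback of
$$\operatorname{Hom}(\Delta^p\times\Delta^n,G)\to\operatorname{Hom}\big((\Lambda^p_j\times\Delta^n)\cup(\Delta^p\times\Lambda^n_k),G\big).$$
The union is an expansion of $\Delta^p\times\Lambda^n_k$, so the target is a manifold. The map is a submersion by Lemma 2.2 and (E).

Finally, apply Moore's filler $\mu$ to the simplicial groups $n\mapsto\operatorname{Hom}(\Delta^p\times\Delta^n,G)$. It is natural in $p$ and commutes with conjugation by $G_p$. Hence $(h,\nu)\mapsto\mu(h)\nu$ gives (2). ∎

### 2.3 Cocycles and sections

Let $I$ be a countable totally ordered set. From now on $R,S,T$ denote finite nonempty subsets of $I$.

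A *good closed cover* of $M$ is a locally finite family $(C_i)_{i\in I}$ of compact sets such that:

* their interiors cover $M$;
* every nonempty $C_S=\bigcap_{i\in S}C_i$ is a smoothly contractible submanifold with corners of codimension zero.

Such covers exist. Take small strongly convex geodesic balls with centres $x_i$. By Sard's theorem the radii $\rho_i$ can be chosen so that, for every $S$, the point $(\rho_i^2)_{i\in S}$ is a regular value of $(d(x_i,\cdot)^2)_{i\in S}$ near $C_S$. Then $C_S$ is a manifold with corners, and it contracts along geodesics.

Let $WG\to\overline WG$ be the universal simplicial principal bundle [Ma]. We write $(WG)_p=\overline W_pG\times G_p$, with $G$ acting on the right. A *cocycle* is a family of smooth maps $z_S:C_S\to(\overline WG)_S$ with $z_S|_T=z_T$ on $C_S$ for $T\subset S$.

Define smooth maps $g_{TS}:C_S\to G_T$ by $(z_S,1)|_T=(z_T,g_{TS})$. They satisfy $g_{SS}=1$ and $g_{RS}=g_{RT}\cdot g_{TS}|_R$.

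If $G$ acts smoothly on $K$ from the left, put
$$\Gamma_z(K)=\Big\{(\varphi_S)\in\prod_SC^\infty(C_S,K_S)\ :\ \varphi_T=g_{TS}\cdot\varphi_S|_T\text{ on }C_S\text{ for all }T\subset S\Big\}.$$
A map $X\to\Gamma_z(K)$ is a *smooth family* if all its adjoints $X\times C_S\to K_S$ are smooth. Finally, set
$$\operatorname{Gau}(z)_n=\Gamma_z(G^{\Delta^n}).$$
The infinitesimal gauge transformations are the elements of $\Gamma_z(\mathfrak g^{\Delta^n})$, where $\mathfrak g$ is the simplicial Lie algebra of $G$.

## 3. Linearisation

To make $\Gamma_z(K)$ a manifold, we want fibrewise charts in which its defining equations are linear. For locally exponential groups, logarithms do this. In general there are two obstacles: the face maps need not be simultaneously linearisable, and there is no inverse function theorem to show that an average of charts is a chart.

We overcome the first by linearising, near each point, only the faces that contain a fixed vertex. We overcome the second by rescaling, as in the classical proof of uniqueness of tubular neighbourhoods.

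A *system* $E$ consists of smooth fibre bundles $E_S\to C_S$ and smooth fibre-preserving maps $r_{TS}:E_S\to E_T|_{C_S}$, with $r_{SS}=\mathrm{id}$ and $r_{RT}r_{TS}=r_{RS}$. Let $\Gamma(E)$ be the set of compatible families of smooth sections. Thus $\Gamma_z(K)=\Gamma(E)$ for
$$E_S=C_S\times K_S,\qquad r_{TS}(x,y)=(x,\ g_{TS}(x)\cdot y|_T).\tag{3}$$

Fix $\varphi\in\Gamma(E)$. Let $L_S\to C_S$ be the vertical tangent bundle along $\varphi_S$, and let $l_{TS}$ be the vertical derivative of $r_{TS}$. These form a system $L$ of vector bundles.

Choose compact sets $V_i\subset\operatorname{int}C_i$ whose interiors cover $M$, and put
$$O_S=C_S\setminus\bigcup_{i\notin S}V_i .$$
This set is open in $C_S$.

A *linearisation of $E$ at $\varphi$ over an open set $W\subset M$* is a family of fibre-preserving diffeomorphisms $\kappa_S$. Each maps an open neighbourhood of the graph of $\varphi_S$ in $E_S|_{O_S\cap W}$ onto an open subset of $L_S|_{O_S\cap W}$. We require:

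* **(L1)** $\kappa_S\circ\varphi_S=0$, and the vertical derivative of $\kappa_S$ along $\varphi_S$ is the identity.
* **(L2)** If $T\subset S$ and $x\in O_S\cap O_T\cap W$, then $\kappa_Tr_{TS}=l_{TS}\kappa_S$ on a neighbourhood of $\varphi_S(x)$ in $E_S$.

**Proposition 3.1.** *If $K$ is submersive, the system (3) has a linearisation over $M$ at every $\varphi$.*

*Proof.* **Step 1: local existence.** Let $x_0\in\operatorname{int}V_j$, and put $I_0=\{i:x_0\in C_i\}$. Take a neighbourhood $W\subset V_j$ of $x_0$ that meets only the $C_i$ with $i\in I_0$. If $O_S$ meets $W$, then $j\in S\subset I_0$. In this step all index sets are of this form.

First we remove the twisting. We claim there are smooth maps $u_S:C_S\to G_S$ with $u_T=g_{TS}\cdot u_S|_T$. Start with $u_{\{j\}}=1$. Inductively, the pairs $(z_T,u_T)$ with $j\in T\subsetneq S$ form a $\Lambda^S_j$-horn over $z_S$ in the Kan fibration
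$$WC^\infty(C_S,G)\to\overline WC^\infty(C_S,G).$$
A filler defines $u_S$. In the fibre coordinates $u_S(x)^{-1}y$, the maps $r_{TS}$ become the face maps of $K$. We use these coordinates.

Let $w_{\{j\}}$ be a chart of $K_0$ at $\varphi_{\{j\}}(x_0)$. For $|T|\ge2$, let $w_T$ be a complement of $K_T\to\operatorname{Hom}(\Lambda^T_j,K)$ at $\varphi_T(x_0)$. Write $F_T$ for the target of $w_T$. By (1), $K_S$ is obtained from $K_0$ by successive pullbacks of these submersions. Hence
$$c_S(y)=\big(w_T(y|_T)\big)_{j\in T\subset S}\ \in\prod_{j\in T\subset S}F_T$$
is a chart of $K_S$ at $\varphi_S(x_0)$. In these charts, the face maps that retain $j$ are coordinate projections.

Shrink $W$ so that each $\varphi_S(W\cap C_S)$ lies in the domain of $c_S$, and set
$$\kappa_S(x,y)=\big(dc_S|_{\varphi_S(x)}\big)^{-1}\big(c_S(y)-c_S(\varphi_S(x))\big).$$
This is the composite of a chart, a fibrewise translation and a vector bundle isomorphism. So it is a diffeomorphism onto an open set, and (L1) is clear. Each of the three factors intertwines the relevant face maps, which gives (L2).

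**Step 2: gluing.** Let $\kappa$ and $\kappa'$ be linearisations over $W$ and $W'$. Choose a smooth function $t:W\cup W'\to[0,1]$ that is $0$ near $W\setminus W'$ and $1$ near $W'\setminus W$.

Over $W\cap W'$, the map $a_S=\kappa'_S\kappa_S^{-1}$ is a diffeomorphism between open neighbourhoods of the zero section. It fixes that section and has vertical derivative the identity along it. For $v\in(L_S)_x$ with $t(x)v$ in the domain of $a_S$, define
$$a_S^t(v)=\begin{cases}t(x)^{-1}a_S(t(x)v)&t(x)\ne0,\\ v&t(x)=0.\end{cases}$$
By Lemma 2.1, $a_S^t$ is smooth on an open neighbourhood of the zero section. So is $(a_S^{-1})^t$, and the two maps are mutually inverse. The map $a_S^t$ again fixes the zero section and has vertical derivative the identity there.

By (L2), $a_Tl_{TS}=l_{TS}a_S$ near the zero section over $O_S\cap O_T$. Since $l_{TS}$ is linear, also $a_T^tl_{TS}=l_{TS}a_S^t$ there. Thus the maps $a_S^t\kappa_S$ form a linearisation over $W\cap W'$.

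Where $t=0$, this linearisation equals $\kappa$. Where $t=1$, it is a restriction of $\kappa'$. It therefore glues with $\kappa$ over $\operatorname{int}\{t=0\}$ and with $\kappa'$ over $\operatorname{int}\{t=1\}$. The glued maps are local diffeomorphisms. On each fibre they coincide with one of the three pieces, so they are injective. We obtain a linearisation over $W\cup W'$.

**Step 3: conclusion.** Linearisations over disjoint open sets combine trivially. By Step 1 and (F3), $M$ is a finite union of open sets that carry linearisations. Apply Step 2 finitely many times. ∎

## 4. Proof of Theorem C

We first show that nothing is lost by passing from $C_S$ to smaller sets. Choose compact sets $V_i'$ with $V_i\subset\operatorname{int}V'_i$ and $V'_i\subset\operatorname{int}C_i$. Put $O'_S=C_S\setminus\bigcup_{i\notin S}V_i'$. Its closure $A_S$ is a compact subset of $O_S$.

**Lemma 4.1.** *Let $E$ be any system. Suppose smooth sections $\psi_S$ over $O'_S$ satisfy $r_{TS}\psi_S=\psi_T$ on $O'_S\cap O'_T$ for all $T\subset S$. Then they extend uniquely to an element of $\Gamma(E)$. Each $x\in C_T$ has a neighbourhood in $C_T$ on which the extension equals $r_{TS}\psi_S$, for a set $S\supset T$ depending only on $x$ and $T$.*

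*Proof.* For $x\in C_T$ put $S=T\cup\{i:x\in V'_i\}$. Since $V_i'\subset\operatorname{int}C_i$, the set $O'_S$ is a neighbourhood of $x$ in $C_T$. We are forced to define $\psi_T(x)=r_{TS}\psi_S(x)$.

Any $S'\supset T$ with $x\in O'_{S'}$ contains $S$, and by compatibility it gives the same value. So the formula $\psi_T=r_{TS}\psi_S$ holds on all of $O'_S$. This proves smoothness and shows that the given sections are extended. For $R\subset T$ it also gives $\psi_R(x)=r_{RS}\psi_S(x)=r_{RT}\psi_T(x)$. ∎

Topologise $\Gamma(E)$ as follows. A basic neighbourhood of $\varphi$ consists of those $\psi$ such that each $\psi_S$ lies in a given $C^\infty$-neighbourhood of $\varphi_S$, and $\psi_S=\varphi_S$ for all but finitely many $S$. This topology is Hausdorff. For compact $M$ it is the $C^\infty$-topology.

For a system $L$ of vector bundles and linear maps, the compactly supported families form an open subgroup $\Gamma_c(L)\subset\Gamma(L)$. It is a closed subspace of the locally convex direct sum $\bigoplus_S\Gamma(C_S,L_S)$.

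Call a map $f$ between open subsets of such spaces *admissible* if:

* it is continuous;
* it takes smooth families to smooth families;
* for each $x\in M$, the values of $f(\psi)$ at $x$ depend only on the values of $\psi$ at $x$.

Composites of admissible maps are admissible.

**Lemma 4.2.** *An admissible map $f$ from an open set $\mathcal O\subset\Gamma_c(L)$ to $\Gamma_c(L')$ is smooth.*

*Proof.* After translating, it suffices to work near $0$ and to assume $f(0)=0$. The inclusion of $\mathcal O$ is a smooth family. So by (F1) each component $f_T:\mathcal O\to\Gamma(C_T,L'_T)$ is smooth.

For $C_T\ne\emptyset$, choose $\chi_T\in C_c^\infty(M)$ equal to $1$ on $C_T$, with locally finite supports. The linear map
$$\chi:\Gamma_c(L)\to\bigoplus_T\Gamma_c(L),\qquad \xi\mapsto(\chi_T\xi)_T,$$
is continuous, because the same formula is continuous on each summand of $\bigoplus_S\Gamma(C_S,L_S)$.

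The third admissibility condition gives $f_T(\xi)=f_T(\chi_T\xi)$ whenever both sides are defined. Hence $f=(\bigoplus_Tf_T)\circ\chi$ on the open zero-neighbourhood $\mathcal O\cap\chi^{-1}(\bigoplus_T\mathcal O)$. By (F2) this map is smooth into the direct sum, and therefore into the closed subspace $\Gamma_c(L')$. ∎

**Charts.** Let $E$ be the system (3), and let $\kappa$ be any linearisation at $\varphi$ over $M$. Let $\mathcal U$ be the set of $\psi\in\Gamma(E)$ such that, for all $T\subset S$:

* $\psi_S(A_S)$ lies in the domain of $\kappa_S$;
* $\psi_S(A_S\cap A_T)$ lies in the interior of the set on which $\kappa_Tr_{TS}=l_{TS}\kappa_S$.

These are finitely many compact-open conditions on each $\psi_S$. So $\mathcal U$ is an open neighbourhood of $\varphi$.

For $\psi\in\mathcal U$, the sections $\kappa_S\psi_S$ over $O'_S$ are compatible. By Lemma 4.1 they extend to an element $\kappa_*\psi\in\Gamma(L)$. Locally on $C_T$ it is given by
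$$(\kappa_*\psi)_T=l_{TS}\circ\kappa_S\circ\psi_S .\tag{4}$$

By (4), each component of $\kappa_*\psi$ depends continuously on finitely many components of $\psi$, and each component of $\psi$ affects only finitely many. So $\kappa_*$ is continuous. The other two admissibility conditions are immediate from (4).

The maps $\kappa_S^{-1}$ satisfy the analogue of (L2). They therefore define an admissible map $(\kappa^{-1})_*$ near $0\in\Gamma(L)$ in the same way. By the uniqueness in Lemma 4.1, both composites are the identity wherever they are defined. Thus $\kappa_*$ restricts to a homeomorphism from an open neighbourhood of $\varphi$ onto an open zero-neighbourhood in $\Gamma_c(L)$, and it is admissible in both directions.

By Proposition 3.1 these charts cover $\Gamma_z(K)$. By Lemma 4.2 they form a smooth atlas, and every admissible map between such manifolds is smooth.

**The remaining assertions.** An equivariant smooth simplicial map $K\to K'$ induces an admissible map, which gives functoriality. A product of linearisations is a linearisation, so finite products are preserved. The inverse of each chart is a smooth family, so the evaluation maps are smooth. In particular, every smooth map into $\Gamma_z(K)$ is a smooth family.

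Conversely, let $M$ be compact. Then a smooth family is continuous, and its composite with any chart is smooth by (F1). This proves Theorem C. ∎

## 5. Proof of Theorem A(1) and A(2)

By Lemma 2.3 and Theorem C, each $\operatorname{Gau}(z)_n=\Gamma_z(G^{\Delta^n})$ is a manifold. The group operations, faces and degeneracies are induced by equivariant smooth simplicial maps. So $\operatorname{Gau}(z)$ is a simplicial Lie group.

**Horns.** As sets, $\operatorname{Hom}(\Lambda^n_k,\operatorname{Gau}(z))=\Gamma_z(G^{\Lambda^n_k})$. The inclusion of this manifold into $\prod_{i\ne k}\operatorname{Gau}(z)_{n-1}$ is smooth. It has a smooth left inverse, given by Moore's word followed by restriction to the horn. So the horn space is a manifold in the sense of §2.2.

By (2), the horn map is the projection
$$\Gamma_z(G^{\Lambda^n_k})\times\Gamma_z(N)\to\Gamma_z(G^{\Lambda^n_k}),$$
which is a submersion. Thus $\operatorname{Gau}(z)$ is a strict Lie ∞-group.

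Suppose the horn maps of $G$ are bijective in dimensions $\ge m$. By Lemma 2.2, $N$ is trivial for $n\ge m$, so $\operatorname{Gau}(z)$ has the same property. The case $m=1$ characterises Lie groups. The case $m=2$ characterises nerves of smooth crossed modules, because the kernel of the submersion $d_1$ is a Lie group.

**Lie algebra.** Put $K=G^{\Delta^n}$ and $\mathfrak k=\mathfrak g^{\Delta^n}$. The tangent functor preserves pullbacks of submersions. Induction on dimension and along expansions therefore shows that the Lie algebra of $K_S$ is $\mathfrak k_S$.

The model space at $\varphi=1$ is thus the space of compactly supported elements of $\Gamma_z(\mathfrak k)$. By (L1), the derivative of the evaluation homomorphism $\psi\mapsto\psi_S(x)$ is $\xi\mapsto\xi_S(x)$. Hence the bracket is pointwise. This proves (1).

**Local exponentiality.** Suppose all $G_p$ are locally exponential. Then so is each $K_S$, being an equaliser of smooth homomorphisms between finite products of the $G_p$.

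The map $\exp:\mathfrak k\to K$ is simplicial and equivariant, so it induces a smooth map on sections. On compactly supported sections this is the exponential function of $\operatorname{Gau}(z)_n$, as one sees by evaluation. The local inverses of the maps $\exp_{K_S}$ form a linearisation at $1$. So near $0$ the exponential function is the inverse of a chart.

**Regularity.** Suppose $M$ is compact and all $G_p$ are regular. Let $\xi:[0,1]\to\Gamma_z(\mathfrak k)$ be smooth. For $x\in C_S$, evolve the curve $t\mapsto\xi(t)_S(x)$ componentwise in the groups $G_p$. Evolution commutes with smooth homomorphisms, in particular with faces, degeneracies and conjugations. The results therefore form elements $\gamma_\xi(t)\in\operatorname{Gau}(z)_n$.

In a regular Lie group, the map $(\eta,t)\mapsto\operatorname{Evol}(\eta)(t)=\operatorname{evol}(s\mapsto t\eta(ts))$ is smooth. Together with (F1), this shows that $(\xi,t)\mapsto\gamma_\xi(t)$ is a smooth family. By Theorem C it is a smooth map. The logarithmic derivative of $\gamma_\xi$ is $\xi$, since this holds after every evaluation. This proves (2). ∎

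## 6. Proof of Theorem B

A sheaf here means a sheaf of spaces for the topology of open covers. Lemmas 6.1 and 6.2 hold on the site of second countable finite-dimensional manifolds, with or without corners. The value of a sheafification on $Y$ depends only on the open subsets of $Y$. So allowing corners does not change $\mathbf BG$ on ordinary manifolds.

The first lemma adapts the classical proof of homotopy invariance of fibre bundles. It glues only two open sets at a time, so no higher coherence data are needed.

**Lemma 6.1.** *Let $\mathcal G$ be a sheaf of ∞-groups and $P\in\mathbf B\mathcal G(Y\times\mathbb R)$. Then $P|_{Y\times0}\simeq P|_{Y\times1}$.*

*Proof.* The bundle $P$ is locally trivial. Suppose it is trivialised over $U\times(a,c)$ and over $U\times(b,d)$, where $a<b<c<d$. The trivialisations differ by some $g\in\mathcal G(U\times(b,c))$.

Choose $c'\in(b,c)$ and a smooth map $\lambda:(b,d)\to(b,c)$ that is the identity on $(b,c')$. Change the second trivialisation by $(\mathrm{id}\times\lambda)^*g$. The two trivialisations then become homotopic over $U\times(b,c')$. So they glue along the cover $\{U\times(a,c'),\ U\times(b,d)\}$.

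By compactness of $[0,1]$, each point of $Y$ therefore has a neighbourhood $U$ such that $P$ is trivial near $U\times[0,1]$. By (F3), there is a finite open cover $U_0,\dots,U_m$ of $Y$ with a trivialisation $s_k$ of $P$ near each $U_k\times[0,1]$.

Take a subordinate partition of unity $(\rho_k)$, and put $f_k=\rho_0+\dots+\rho_k$ and $f_{-1}=0$. Let $P_k$ be the pullback of $P$ along the graph of $f_k$. Put $U'_k=Y\setminus\operatorname{supp}\rho_k$. In the homotopy pullback
$$\mathbf B\mathcal G(Y)\simeq\mathbf B\mathcal G(U_k)\times_{\mathbf B\mathcal G(U_k\cap U'_k)}\mathbf B\mathcal G(U'_k),$$
each of $P_{k-1}$ and $P_k$ is described by three data: the trivial bundle on $U_k$, its restriction to $U'_k$, and the pullback of $s_k$ to $U_k\cap U'_k$. These data coincide, because $f_{k-1}=f_k$ on $U'_k$. Hence $P_{-1}\simeq P_m$. ∎

Descent statements of the following kind also appear in [SS].

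**Lemma 6.2.** *Let $G$ be a simplicial object in sheaves of groups, and let $Y$ be smoothly contractible. Then $\overline WG(Y)\to\mathbf BG(Y)$ is a weak equivalence.*

*Proof.* The source is connected, and the target is connected by Lemma 6.1. Let $D(G)$ be the homotopy fibre. If $G$ is simplicially constant, then $D(G)$ is contractible, because sheafification commutes with loop spaces and $G$ is already a sheaf.

In general, consider the décalage, $(\operatorname{Dec}G)_p=G_{p+1}$. The inclusion $G_0\to\operatorname{Dec}G$ is a weak equivalence on sections, so $D(\operatorname{Dec}G)$ is contractible. The last face map $\operatorname{Dec}G\to G$ is degreewise surjective on sections. Let $G'$ be its kernel. Then
$$\overline WG'\to\overline W\operatorname{Dec}G\to\overline WG$$
is a fibre sequence of presheaves, and it remains one after sheafification.

Since $\mathbf BG'(Y)$ is connected, $\pi_1\mathbf B\operatorname{Dec}G(Y)\to\pi_1\mathbf BG(Y)$ is onto. Hence $\pi_1\overline WG(Y)\to\pi_1\mathbf BG(Y)$ is onto. So $D(G)$ is connected for every $G$.

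Comparing the two fibre sequences also gives $D(G')\simeq\Omega D(G)$. By iteration, every $\Omega^nD(G)$ is connected. ∎

We use two results of [BBP]. First, $\int$ is a left adjoint. Second, for every sheaf $F$ there is a natural weak equivalence [BBP, Thm. 1.1]
$$|F(M\times\mathbb A^\bullet)|\simeq\operatorname{Map}(M,\textstyle\int F).\tag{5}$$
The components of the left side are the concordance classes in $F(M)$.

**Lemma 6.3.** *For a locally convex manifold $N$, the natural maps $\int C^\infty(-,N)\to\int C^0(-,N)\to\operatorname{Sing}N$ are weak equivalences.*

*Proof.* Let $\mathcal B$ be the poset of open subsets of $N$ that are diffeomorphic to nonempty convex open sets. For each $y\in N$, the members containing $y$ form a cofiltered poset, which is weakly contractible. By [Lu, Thm. A.3.1], this condition implies $\operatorname{hocolim}_{U\in\mathcal B}\operatorname{Sing}U\simeq\operatorname{Sing}N$.

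The same condition shows that $\operatorname{hocolim}_{U\in\mathcal B}C^r(-,U)\to C^r(-,N)$ is an equivalence on stalks, for $r=0,\infty$. It is therefore an equivalence, since sheaves on finite-dimensional manifolds are hypercomplete.

So each of the three spaces in the statement is the homotopy colimit of its values on $\mathcal B$. All these values are contractible. ∎

*Proof of Theorem B.* The first assertion follows from Lemma 6.1 and (5).

Let $G$ be a strict Lie ∞-group. Apply the first assertion to $C^\infty(-,G)$ and to $C^0(-,G)$. The two classifying stacks are the realisations of the simplicial sheaves $C^r(-,\overline W_pG)$. By Lemma 6.3 both have shape $BG$, compatibly with the map between them.

Finally, let $\mathcal U$ be a good open cover. By descent and Lemma 6.2, $\mathbf BG(M)$ is equivalent to the space of maps from the Čech nerve of $\mathcal U$ to $\overline WG$. This holds in both the smooth and the continuous case. For a crossed module, the components of this space are the Čech cocycles on $\mathcal U$ modulo coboundaries (see, for example, [B+, §7]). Good covers are cofinal, so $\pi_0\mathbf BG(M)=\check H(M,G)$, and likewise in the continuous case. ∎

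## 7. Proof of Theorem A(3) and A(4)

Let $X=\mathbb R^k$, and put $\mathbb G_S=C^\infty(X\times C_S,G)$. Restriction makes this a covariant diagram of simplicial groups on the poset of the sets $S$.

**Descent along the closed cover.** Work on the site of manifolds with corners. For a map $Y\to X\times M$, consider the sets $S$ for which it factors through $X\times C_S$. They form an empty or directed poset. So the homotopy colimit of the presheaves $X\times C_S$ is the sieve generated by the $X\times C_i$. This is a covering sieve, because the interiors of the $C_i$ cover $M$. With Lemma 6.2 we obtain
$$\mathbf BG(X\times M)\simeq\operatorname*{holim}_S\overline W\mathbb G_S .$$

The diagram $S\mapsto\Delta^S$ is objectwise contractible. It is projectively cofibrant, since its latching maps are $\partial\Delta^S\subset\Delta^S$. The homotopy limit is therefore the simplicial set $Z(X)$ whose $n$-simplices are the natural families $\Delta^S\times\Delta^n\to\overline W\mathbb G_S$.

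The vertices of $Z(*)$ are exactly the cocycles. So every $P$ is represented by a cocycle $z$, as claimed in Theorem A. Let $Z(X)_z$ be the component of $Z(X)$ containing $z$.

**The component of $z$.** We use a diagram version of the argument of Gottlieb and Atiyah–Bott [AB, Prop. 2.4]. Let $P_S\to\Delta^S$ be the pullback of $W\mathbb G_S$ along $z_S$. Let $Q(X)_n$ be the set of natural families of equivariant maps $P_S\times\Delta^n\to W\mathbb G_S$. Equivalently, $Q(X)$ is the space of natural sections of the bundles
$$Y_S=(P_S\times W\mathbb G_S)/\mathbb G_S\longrightarrow\Delta^S .$$

Each $Y_S\to\Delta^S$ is a trivial fibration, since it is a fibre bundle with contractible Kan fibre $W\mathbb G_S$. Each $Y_S\to\Delta^S\times\overline W\mathbb G_S$ is a Kan fibration, since it is a fibre bundle with fibre $\mathbb G_S$. By cofibrancy of $S\mapsto\Delta^S$, the space $Q(X)$ is contractible and $Q(X)\to Z(X)$ is a Kan fibration. Its image is therefore $Z(X)_z$.

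Let $\mathcal A(X)_n$ be the group of natural families of automorphisms of the principal bundles $P_S\times\Delta^n\to\Delta^S\times\Delta^n$. It acts freely and transitively on each nonempty fibre of $Q(X)_n\to Z(X)_n$. So $Q(X)\to Z(X)_z$ is a principal $\mathcal A(X)$-bundle with contractible total space. This gives weak equivalences, natural in $X$,
$$\overline W\mathcal A(X)\longleftarrow\big(W\mathcal A(X)\times Q(X)\big)/\mathcal A(X)\longrightarrow Z(X)_z .\tag{6}$$

An automorphism of $P_S\times\Delta^n$ is a section of the associated bundle $P_S\times_{\mathbb G_S}\mathbb G_S^{\Delta^n}\to\Delta^S$. Such a section is the same as its value on the top simplex. That value is an element
$$\varphi_S\in(\mathbb G_S^{\Delta^n})_S=C^\infty\big(X\times C_S,(G^{\Delta^n})_S\big).$$
Naturality in $S$ says exactly that $\varphi_T=g_{TS}\,(\varphi_S|_T)\,g_{TS}^{-1}$. Hence $\mathcal A(X)_n$ is the group of smooth families $X\to\operatorname{Gau}(z)_n$.

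**Conclusion.** For $X=*$, the equivalences (6) give the first assertion of (3).

Now let $M$ be compact. By Theorem C, $\mathcal A(X)=C^\infty(X,\operatorname{Gau}(z))$. Sheaves on manifolds are determined by their restrictions to the spaces $\mathbb R^k$. So (6) identifies $\operatorname{Gau}(z)$ with the gauge stack, as group stacks. This proves (3).

By Lemma 6.1, the map $\pi_0Z(*)\to\pi_0Z(X)$ is bijective. By Theorem B, both sets equal $[M,BG]$. Taking the disjoint union of (6) over one cocycle in each class gives
$$\mathbf{Map}(M,\mathbf BG)\simeq\coprod_{[z]}\mathbf B\operatorname{Gau}(z).$$
Apply $\int$. By (5), the left side becomes $\operatorname{Map}(M,BG)$. By Lemma 6.3, the right side becomes $\coprod_{[z]}B\operatorname{Gau}(z)$. Comparing components proves (4). ∎
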